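\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\title{Moments of Random Tensors and Gaussian Polynomials\\ of Growing Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the $L_p$ norm of every polynomial of degree $d$ in Gaussian variables, for all $d$ and all $p\ge 2$, up to a factor $(C\ell)^{d/2}$. Here $C$ is an absolute constant and $\ell=\min\{\log(ed),\log\log(e^ep)\}$. The answer is one deterministic norm, the largest correlation of the Hermite symbol with a product of $\lfloor p/2\rfloor$ polynomials of unit norm. A new norm is necessary: we show that the partition norms of Lata{\l}a's theorem leave the moments undetermined by a factor $d^{(1/2-o(1))d}$. As a consequence, we obtain a Hanson-Wright inequality for subgaussian random tensors whose Gaussian case is two-sided for every matrix, with nearly exponential dependence on the order. The lower bound comes from a sharp H\"older inequality for holomorphic polynomials with exponents satisfying $pr=4$.
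\end{abstract}

\section{Introduction}

\subsection{Background and studied objects}

The Hanson-Wright inequality \cite{HW} controls a quadratic form in independent random variables through two norms of its matrix. In terms of moments, the version of Rudelson and Vershynin reads as follows.

\begin{thm}[\cite{RV}]\label{thm:HW}
Let $X\in\R^n$ have independent entries of mean $0$, variance $1$ and subgaussian norm at most $K$. For every $B\in\R^{n\times n}$ and $p\ge2$,
\[
\|X^TBX-\tr B\|_{L_p}\le CK^2\big(\sqrt p\,\|B\|_F+p\,\|B\|_{2\to2}\big).
\]
\end{thm}

Motivated by Johnson-Lindenstrauss embeddings with Kronecker structure \cite{BKW2}, Bamberger, Krahmer and Ward \cite{BKW} extended this to
\begin{equation}\label{eq:tensor}
X^TAX,\qquad X=X^{(1)}\otimes\dots\otimes X^{(d)},
\end{equation}
where the factors $X^{(j)}$ are independent. Their bounds are tight for Gaussian factors and suitably symmetric $A$, up to constants depending on $d$. They rest on Lata{\l}a's two-sided estimate \cite{Lat} for the decoupled Gaussian chaos
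\begin{equation}\label{eq:chaos}
S_{\mathbf A}=\sum_{i_1,\dots,i_d}A_{i_1,\dots,i_d}\,g^{(1)}_{i_1}\cdots g^{(d)}_{i_d}.
\end{equation}

This paper asks how large the moments of \eqref{eq:tensor}, of \eqref{eq:chaos}, and of general Gaussian polynomials are when $d$ is not a constant. Hypercontractivity places $(\|S_{\mathbf A}\|_{L_p}/\|S_{\mathbf A}\|_{L_2})^{1/d}$ somewhere between $1$ and $\sqrt p$. We want to read off from the coefficients where it lies. We will see that tracking constants in the existing theory cannot achieve this, because the norms used there do not contain the answer.

\subsection{Previous work}

Other proofs of Lata{\l}a's theorem were given by Lehec \cite{Leh} and Aden-Ali \cite{AA}, and Adamczak and Wolff \cite{AW} extended it to general polynomials. Chaoses in variables with log-concave tails were treated up to order three by Adamczak and Lata{\l}a \cite{AL} and in all orders by Meller \cite{Mel}. For coefficients in a Banach space, the conjectures of Adamczak, Lata{\l}a and Meller were settled by Bednorz, Martynek and Meller \cite{BMM} in order two and by Zhao \cite{Zhao} in general. All these estimates are built from norms indexed by partitions of the axes, and they treat the order as a fixed parameter.

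A second line of work keeps track of the order but does not give matching bounds for each individual polynomial. Vershynin \cite{Ver} proves concentration for random tensors with good dependence on $d$, in terms of the dimension and an operator norm or Lipschitz constant. See \cite{Hu} for symmetric tensors. Schudy and Sviridenko \cite{SS} obtain upper bounds with constants exponential in the degree. These involve the absolute values of the coefficients and so do not see cancellation.

\subsection{Overview of our contribution}

We introduce a norm $M_q$ and show that it determines the $d$-th root of the $L_p$ norm of any Gaussian polynomial up to a factor $O(\sqrt{\log\log p})$, uniformly in the degree and the number of variables (Theorem \ref{thm:main}). The factor is also $O(\sqrt{\log d})$, uniformly in $p$. In contrast, partition norms leave this root undetermined by a power of $d$, already for $p=d^3$ (Proposition \ref{prop:barrier}). Theorem \ref{thm:tensor} is the resulting inequality for \eqref{eq:tensor}.

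For the upper bound, we reweight the Gaussian measure in $O(\log\log p)$ rounds until the $L_p$ norm has been replaced by an $L_2$ norm. The total weight is a product of $O(p)$ factors, each smoothed by the heat flow, and one integration by parts turns these factors into test polynomials for $M_q$. Pairing fast convergence with a small amount of smoothing per step is an idea borrowed from Nash-Moser iteration. The lower bound uses a maximum principle with doubled variables, a device from the theory of viscosity solutions \cite{CIL}. Neither proof uses Lata{\l}a's theorem.

\subsection{Notation}

The letters $C,c$ denote positive absolute constants that may change between occurrences, and $g$ is a standard real Gaussian vector. We write $[d]=\{1,\dots,d\}$, $\|Y\|_{L_p}=(\E|Y|^p)^{1/p}$ and $\|Y\|_{\psi_2}=\sup_{p\ge1}\|Y\|_{L_p}/\sqrt p$. Throughout, $d\ge1$ and
\[
\ell(d,p)=\min\{\log(ed),\ \log\log(e^ep)\}.
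\]

Let $\gamma_t$ be the measure on $\C^n$ with density $(\pi t)^{-n}e^{-|z|^2/t}$, and let $P_t\phi(x)=\int\phi(x+z)\,d\gamma_t(z)$. The generator of $P_t$ is $\sum_i\partial_i\bar\partial_i$, where $\partial_i,\bar\partial_i$ are the Wirtinger derivatives. Polynomials on $\C^n$ are always holomorphic. For $f=\sum_\alpha f_\alpha z^\alpha$ and $h=\sum_\alpha h_\alpha z^\alpha$ we put
\[
\|f\|_p=\Big(\int|f|^p\,d\gamma_1\Big)^{1/p}\quad(p>0),\qquad
\langle f,h\rangle=\int f\bar h\,d\gamma_1=\sum_\alpha\alpha!\,f_\alpha\overline{h_\alpha}.
\]
The homogeneous part of $f$ of degree $k$ is $f_{[k]}$.

A real polynomial $F$ on $\R^n$ has an expansion $F=\sum_\alpha f_\alpha H_\alpha$ in products of monic Hermite polynomials. We call $f=\sum_\alpha f_\alpha z^\alpha$ the \emph{symbol} of $F$. A multilinear polynomial is its own symbol.

\subsection{Previous relevant results}

\begin{definition}
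For a real array $\mathbf A$ of order $d$ and a partition $\cP$ of $[d]$, let
\[
\|\mathbf A\|_{\cP}=\sup\Big\{\sum_{\bi}A_{\bi}\prod_{I\in\cP}a^{(I)}_{\bi_I}:\ \|a^{(I)}\|_2\le1\text{ for all }I\in\cP\Big\},
\]
where $a^{(I)}$ is an array on the axes in $I$ and $\|\cdot\|_2$ is the Euclidean norm of its entries.
\end{definition}

\begin{thm}[\cite{Lat}]\label{thm:latala}
For $p\ge2$, the quantities $\|S_{\mathbf A}\|_{L_p}$ and $\sum_{\cP}p^{|\cP|/2}\|\mathbf A\|_{\cP}$ agree up to a factor depending only on $d$.
\end{thm}

We will use this only for $d=2$, in Section \ref{sec:tensor}. We also need three classical facts.

First, by Nelson's hypercontractivity \cite{Jan}, a real or complex element $F$ of the $k$-th Wiener chaos satisfies
\begin{equation}\label{eq:nelson}
\|F\|_{L_{2p}}\le3^{k/2}\|F\|_{L_p}\qquad(p\ge2).
\end{equation}
Second, by Gaussian concentration \cite{BGL}, a $\kappa$-Lipschitz function $u:\C^n\to\R$ satisfies
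\begin{equation}\label{eq:herbst}
\log P_te^{u}\le P_tu+t\kappa^2/4.
\end{equation}
Third, Rosenthal's inequality \cite{JSZ} states that for independent centered $\xi_i$ and $p\ge2$,
\begin{equation}\label{eq:rosenthal}
\Big\|\sum_i\xi_i\Big\|_{L_p}\le Cp\Big[\Big(\sum_i\E\xi_i^2\Big)^{1/2}+\Big(\sum_i\E|\xi_i|^p\Big)^{1/p}\Big].
\end{equation}

\section{Main results}

Our estimates are expressed through the following norm.

\begin{definition}
For a polynomial $f$ on $\C^n$ and $q\in\N$, let
\[
M_q(f)=\sup\big\{|\langle f,h_1\cdots h_q\rangle|:\ h_1,\dots,h_q\text{ polynomials with }\|h_j\|_2\le1\big\}.
\]
\end{definition}

The factors $h_j$ need not be homogeneous and may have constant terms. Thus $M_1(f)=\|f\|_2$, while $M_2(f)$ is the norm of a Hankel form on Fock space in the sense of \cite{JPR}. In general, $M_q(f)$ is the injective norm of an explicit $q$-linear form in the coefficients of the $h_j$.

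We begin with the result for random tensors.

\begin{thm}\label{thm:tensor}
Let $X^{(j)}\in\R^{n_j}$, $j\in[d]$, be independent vectors with independent entries of mean $0$, variance $1$ and subgaussian norm at most $K\ge1$. Let $X=X^{(1)}\otimes\dots\otimes X^{(d)}$, let $A$ be a real square matrix of size $n_1\cdots n_d$, and define
\[
f_A(z^{(1)},\dots,z^{(d)})=\tr\Big[A\bigotimes_{j\in[d]}\big(z^{(j)}(z^{(j)})^T+Id_{n_j}\big)\Big]-\tr A .
\]
Then for all $p\ge2$, with $q=\lfloor p/2\rfloor$,
\[
\|X^TAX-\E X^TAX\|_{L_p}\le\big(CK^2\ell(d,p)\big)^d\,M_q(f_A).
\]
If the $X^{(j)}$ are standard Gaussian, the left-hand side is at least $C^{-d}M_q(f_A)$.
\end{thm}

This is a consequence of our main theorem, which covers all Gaussian polynomials.

\begin{thm}\label{thm:main}
Let $F$ be a real polynomial of degree at most $d$ with symbol $f$. For all $p\ge2$, with $q=\lfloor p/2\rfloor$,
\[
C^{-d}M_q(f)\le\|F(g)\|_{L_p}\le\big(C\ell(d,p)\big)^{d/2}M_q(f).
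\]
\end{thm}

\begin{rem}\label{rem:array}
For the chaos \eqref{eq:chaos}, only monomials of degree at most one in each group of variables contribute to $M_q$. Hence
\[
M_q(S_{\mathbf A})=\sup\Big|\sum_{(I_1,\dots,I_q)}\ \sum_{\bi}A_{\bi}\prod_{j=1}^qa^{(j,I_j)}_{\bi_{I_j}}\Big|.
\]
The outer sum runs over all ordered decompositions of $[d]$ into $q$ disjoint, possibly empty sets. The supremum is over complex arrays with $\sum_{I\subset[d]}\|a^{(j,I)}\|_2^2\le1$ for each $j$. Theorem \ref{thm:latala} optimizes each partition separately. Here all partitions are added \emph{before} optimizing, and they share the same test arrays.

An exponential factor in the upper bound is unavoidable. For $F=g_1\cdots g_d$ one has $M_2(f)=1$ and $\|F\|_{L_4}=3^{d/4}$. We do not know whether $\ell(d,p)$ can be replaced by a constant.
\end{rem}

Theorem \ref{thm:main} is in particular an inverse theorem for hypercontractivity. It says that $\|F(g)\|_{L_p}=p^{o(d)}M_q(f)$ as $p\to\infty$, uniformly in $d$ and $n$. So the moments of a polynomial grow quickly precisely when its symbol correlates with a product. There are also two-sided tail bounds.

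\begin{cor}\label{cor:tails}
In the setting of Theorem \ref{thm:main}, with $F\ne0$,
\[
\mathbb P\Big(|F(g)|\ge(C\ell(d,p))^{d/2}M_q(f)\Big)\le e^{-pd},\qquad
\mathbb P\Big(|F(g)|\ge C^{-d}M_q(f)\Big)\ge e^{-Cpd}.
\]
\end{cor}

The next statement shows that no comparable accuracy is possible with partition norms.

\begin{prop}\label{prop:barrier}
Let $s\ge3$ and $k\ge2$ be integers, $d=ks$ and $p=d^{s-1}$. There are nonzero arrays $\mathbf A',\mathbf B$ of order $d$ such that $\|\mathbf B\|_\cQ\le\|\mathbf A'\|_\cQ\le2\|\mathbf B\|_\cQ$ for every partition $\cQ$ of $[d]$, and
\[
\|S_{\mathbf A'}\|_{L_p}\ge c^d\,p^{-1}k^{d/2-k}\,\|S_{\mathbf B}\|_{L_p}.
\]
\end{prop}

For $s=4$ and $p=d^3$, the ratio is at least $c^dd^{d/4}$. For $s=\lceil\log k\rceil$ it is at least $(cd/\log d)^{d/2}$. Any monotone, positively homogeneous function of the partition norms takes the same value on $\mathbf A'$ and $\mathbf B$ up to a factor $2$. Every two-sided estimate by such a function, whether a sum or a maximum and with any weights, therefore has a gap of this size.

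We deduce Theorem \ref{thm:main} from its holomorphic version, in which the lower bound has constant one.

\begin{thm}\label{thm:complex}
For every polynomial $f$ on $\C^n$ of degree at most $d$ and every $q\in\N$,
\[
M_q(f)\le\|f\|_{2q}\le\big(C\ell(d,2q)\big)^{d/2}M_q(f).
\]
\end{thm}

The left inequality follows from a strengthening of H\"older's inequality in which one exponent may be far below $1$.

\begin{thm}\label{thm:holder}
If $p,r>0$ and $pr\ge4$, then all polynomials $f,h$ on $\C^n$ satisfy
\[
|\langle f,h\rangle|\le\|f\|_p\,\|h\|_r .
\]
\end{thm}

\begin{rem}
Testing with $f=1+az_1$ and $h=1+bz_1$ for small $a,b>0$ shows that $pr\ge4$ is necessary. The same relation between exponents appears in a conjecture of Brevig, Ortega-Cerd\`a, Seip and Zhao \cite{BOSZ} on the Riesz projection on the circle.
\end{rem}

\section{Main proofs}

\subsection{Preliminaries}

\begin{lem}\label{lem:basic}
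Let $f$ be a polynomial on $\C^n$ of degree at most $d$, let $p\ge2$ and $q,R\in\N$.
\begin{enumerate}
\item[(a)] $\|f_{[k]}\|_p\le\|f\|_p$ and $M_q(f_{[k]})\le M_q(f)$ for all $k$.
\item[(b)] $\|f\|_{2p}\le3^d\|f\|_p$.
\item[(c)] If $f$ is homogeneous of degree $d$ and $Q\le Rq$, then $M_Q(f)\le R^{d/2}M_q(f)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Both norms are invariant under $f\mapsto f(e^{i\theta}\cdot)$, and $f_{[k]}$ is the average of $e^{-ik\theta}f(e^{i\theta}\cdot)$ over $\theta$.

(b) The polynomial $f_{[k]}$ is harmonic and homogeneous, so it lies in the $k$-th chaos. Apply \eqref{eq:nelson}, part (a), and $\sum_{k\le d}3^{k/2}\le3^d$.

(c) Let $Z_1,\dots,Z_R$ be independent with law $\gamma_1$, and let $Z=R^{-1/2}\sum_jZ_j$. The vector $(Z_j-Z/\sqrt R)_j$ is independent of $Z$, and its law is invariant under multiplication by $e^{i\theta}$. Hence
\[
\E\Big[\prod_jh_j(Z_j)\,\Big|\,Z\Big]=\prod_jh_j(Z/\sqrt R),
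\]
which gives $\|\prod_jh_j(\cdot/\sqrt R)\|_2\le\prod_j\|h_j\|_2$. Now pad $Q$ given factors with ones, arrange them in $q$ groups of $R$, and use $\langle f,H\rangle=R^{d/2}\langle f,H(\cdot/\sqrt R)\rangle$.
\end{proof}

\begin{lem}\label{lem:real}
If $F$ is a real polynomial of degree at most $d$ with symbol $f$, and $p\ge2$, then
\[
C^{-d}\|f\|_p\le\|F(g)\|_{L_p}\le C^d\|f\|_p .
\]
\end{lem}

\begin{proof}
Let $F_k$ have symbol $f_{[k]}$, and let $g'$ be an independent copy of $g$. Then $g+ig'$ has law $\gamma_2$ and $F_k(x)=\E f_{[k]}(x+ig')$. On the other hand, the coefficient of $e^{-ik\theta}$ in the trigonometric polynomial $F_k(g\cos\theta+g'\sin\theta)$ is $2^{-k}f_{[k]}(g+ig')$. The triangle inequality gives
\[
2^{-k/2}\|f_{[k]}\|_p\le\|F_k(g)\|_{L_p}\le2^{k/2}\|f_{[k]}\|_p .
\]

By Mehler's formula, $\|\sum_k\rho^kF_k(g)\|_{L_p}\le\|F(g)\|_{L_p}$ for $\rho\in[-1,1]$. A polynomial of degree at most $d$ that is bounded by $1$ on $[-1,1]$ is bounded by $(1+\sqrt2)^d$ on the unit disc, by Bernstein's lemma. Its coefficients obey the same bound. By duality, $\|F_k(g)\|_{L_p}\le(1+\sqrt2)^d\|F(g)\|_{L_p}$. Summing over $k$ and using Lemma \ref{lem:basic}(a) proves both inequalities.
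\end{proof}

\subsection{Proof of the upper bound}

\subsubsection{Required tools}

The first lemma is in the spirit of the reverse logarithmic Sobolev inequality \cite{BGL}.

\begin{lem}\label{lem:lip}
Let $f\ne0$ have degree at most $d$, let $r\ge2$ and $\tau>0$. The function $u=\frac1r\log P_\tau|f|^r$ satisfies $u\ge\log|f|$ and $\tau|\nabla u|^2\le9d/r$ everywhere.
\end{lem}

\begin{proof}
The first claim holds because $|f|^r$ is subharmonic. For the second, fix $x$ and let $w(z)=|f(x+z)|^r/P_\tau|f|^r(x)$. This is a probability density with respect to $\gamma_\tau$. Let $b=\int z\,w\,d\gamma_\tau$. Differentiating the heat kernel gives $\nabla u(x)=2b/(r\tau)$.

The entropy inequality, applied to the linear function $z\mapsto\frac2\tau\re\sum_i\bar b_iz_i$, shows that $|b|^2/\tau\le\int w\log w\,d\gamma_\tau$. By Jensen's inequality and Lemma \ref{lem:basic}(b) for $f(x+\sqrt\tau\,\cdot)$,
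\[
\int w\log w\,d\gamma_\tau\le\log\int w^2\,d\gamma_\tau\le2rd\log3 .
\]
Thus $\tau|\nabla u|^2\le8(\log3)\,d/r\le9d/r$.
\end{proof}

The next lemma describes one round of reweighting. Part (a) lowers the exponent from $p$ to $r$. Part (b) shows that each factor of the weight yields a test polynomial of controlled norm.

\begin{lem}\label{lem:round}
Let $f\ne0$ have degree at most $d$. Let $p\ge r\ge2$, $\tau>0$ and $m\in\N$, and put
\[
\delta=\frac{p^2}{mr},\qquad W=P_\tau\Big[\big(P_\tau|f|^r\big)^{p/(mr)}\Big].
\]
\begin{enumerate}
\item[(a)] Let $\nu$ be a probability measure on $\C^n$ with finite moments of all orders. Let $\tilde\nu$ be the probability measure proportional to $W^m\nu$, and let $\nu'=\tilde\nu*\gamma_{2\tau}$. Then
\[
\|f\|_{L_p(\nu)}\le e^{3d\delta}\|f\|_{L_r(\nu')}.
\]
\item[(b)] For $x\in\C^n$ and $\lambda>0$, the polynomial $h(z)=\sum_{|\alpha|\le d}\lambda^{|\alpha|}\partial^\alpha W(x)z^\alpha/\alpha!$ satisfies
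\[
\|h\|_2^m\le W(x)^me^{5\Lambda d\delta},\qquad\text{where }\Lambda=\max\{1,\lambda^2/\tau\}^d .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $u$ be as in Lemma \ref{lem:lip} and $a=p/m$, so that $W=P_\tau e^{au}$. The function $W$ is positive and smooth. Since $e^{au}$ grows at most polynomially, so do $W$ and all its derivatives. Jensen's inequality, the subharmonicity of $\log|f|$, and \eqref{eq:herbst} give
\begin{equation}\label{eq:sandwich}
a\log|f|\le aP_\tau u\le\log W\le aP_\tau u+\frac{9a^2d}{4r}.
\end{equation}

(a) By \eqref{eq:sandwich}, $|f|^p\le W^m$. Jensen's inequality for $\int W^{-m}d\tilde\nu=(\int W^md\nu)^{-1}$ gives $\log\int W^md\nu\le m\int\log W\,d\tilde\nu$. Therefore
\[
\log\|f\|_{L_p(\nu)}\le\frac1a\int\log W\,d\tilde\nu\le\int P_\tau u\,d\tilde\nu+\frac{9ad}{4r}.
\]
By Jensen's inequality again, the last integral is at most
\[
\frac1r\log\int P_{2\tau}|f|^r\,d\tilde\nu=\log\|f\|_{L_r(\nu')}.
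\]
Finally, $a/r=\delta/p\le\delta$.

(b) Differentiating the kernel gives
\[
\partial^\alpha W(x)=\tau^{-|\alpha|}\int\bar z^\alpha e^{au(x+z)}\,d\gamma_\tau(z).
\]
The functions $z^\alpha/\sqrt{\alpha!\,\tau^{|\alpha|}}$ are orthonormal in $L_2(\gamma_\tau)$. Bessel's inequality, \eqref{eq:herbst} and \eqref{eq:sandwich} yield
\[
\sum_\alpha\frac{\tau^{|\alpha|}}{\alpha!}|\partial^\alpha W(x)|^2\le P_\tau e^{2au}(x)\le e^{2aP_\tau u(x)+9a^2d/r}\le W(x)^2e^{y},
\]
where $y=9a^2d/r=9d\delta/m$. The term with $\alpha=0$ equals $W(x)^2$. Hence
\[
\|h\|_2^2\le W(x)^2\big(1+\Lambda(e^y-1)\big)\le W(x)^2e^{\Lambda y},
\]
where the last step uses $\Lambda\ge1$. Raise this to the power $m/2$.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:complex}, upper bound}

By Lemma \ref{lem:basic}(a), we may assume that $f\ne0$ is homogeneous of degree $d\ge1$.

\medskip\noindent\textbf{Step 1: Choosing the parameters}

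For $j\ge0$ let
\[
\rho_j=2^{(3/2)^j-1},\qquad p_j=\max\{2,\,2q/\rho_j\},\qquad m_j=\lceil2^{-j}q\rceil,
\]
and let $J$ be the first index with $\rho_J\ge q$. Then $p_0=2q$, $p_J=2$ and $J\le1+\log_{3/2}(1+\log_2q)$. In particular,
\begin{equation}\label{eq:Q}
Q:=1+\sum_{j<J}m_j\le1+2q+J\le Cq .
\end{equation}
For $j<J$ we have $p_j=2q/\rho_j$ and $p_{j+1}\ge2q/\rho_{j+1}$, so
\[
\delta_j:=\frac{p_j^2}{m_jp_{j+1}}\le2^{j+1}\frac{\rho_{j+1}}{\rho_j^2}=2^{\,j+2-\frac12(3/2)^j}.
\]

Let $L_d$ be the least positive integer such that $(3/2)^j\ge8dj$ for all $j\ge L_d$. Then $L_d\le C\log(ed)$. Put
\[
L=\min\{J+1,L_d\}\le C\ell(d,2q),\qquad\tau_j=\frac{L}{\max\{j,L\}^2},\qquad\theta=\frac1{8\sqrt L}.
\]
Since $\sum_{j\ge0}\tau_j\le3$, the numbers $t_j=1+2\sum_{i<j}\tau_i$ and $T=t_J+1$ are at most $8$. Hence
\[
\Lambda_j:=\max\{1,\theta^2t_j^2/\tau_j\}^d\le\max\{1,j/L\}^{2d}.
\]
So $\Lambda_j=1$ for $j\le L$. If $L<j<J$, then $L=L_d$, and therefore $\Lambda_j\le2^{2dj}\le2^{\frac14(3/2)^j}$. We conclude that
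\begin{equation}\label{eq:budget}
\sum_{j<J}\delta_j\le\sum_{j<J}\Lambda_j\delta_j\le\sum_{j\ge0}2^{\,j+2-\frac14(3/2)^j}\le C .
\end{equation}

\medskip\noindent\textbf{Step 2: Lowering the exponent to $2$}

For $j<J$, let $W_j$ be the function of Lemma \ref{lem:round} with $(p,r,\tau,m)=(p_j,p_{j+1},\tau_j,m_j)$. Starting from $\nu_0=\gamma_1$, define $\nu_{j+1}=\nu_j'$ as in part (a) of that lemma. Together with \eqref{eq:budget}, this gives
\begin{equation}\label{eq:toL2}
\|f\|_{2q}^2\le e^{Cd}\int|f|^2\,d\nu_J\le e^{Cd}\,\mathcal I,\qquad\text{where }\mathcal I:=\int P_1|f|^2\,d\nu_J .
\end{equation}

Let $\xi_0,\dots,\xi_{J+1}$ be independent complex Gaussian vectors with laws $\gamma_{v_0},\dots,\gamma_{v_{J+1}}$, where $v_0=v_{J+1}=1$ and $v_{j+1}=2\tau_j$ for $j<J$. Put
\[
Z_j=\xi_0+\dots+\xi_j,\qquad Y=Z_J+\xi_{J+1},\qquad w=\prod_{j<J}W_j(Z_j)^{m_j}.
\]
Then $Z_j$ has law $\gamma_{t_j}$ and $Y$ has law $\gamma_T$. By induction on $j$, the law of $Z_j$ under the normalized weight $\prod_{i<j}W_i(Z_i)^{m_i}$ is $\nu_j$. Thus, for every $\phi\ge0$,
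\begin{equation}\label{eq:FK}
\E[w\,\phi(Y)]=\E w\cdot\int P_1\phi\,d\nu_J .
\end{equation}
In particular, $\mathcal I\cdot\E w=\E[w|f(Y)|^2]$.

\medskip\noindent\textbf{Step 3: Integration by parts}

For $i\in[n]$ let $D_i=\sum_kv_k\,\partial/\partial\bar\xi_{k,i}$. Gaussian integration by parts gives $\E[Y_i\Phi]=\E[D_i\Phi]$ whenever $\Phi$ is smooth and all its derivatives grow at most polynomially. The operators $D_i$ commute and annihilate holomorphic functions of $Y$. Iterating, we get
\[
\E[f(Y)\Phi]=\sum_\alpha f_\alpha\,\E[D^\alpha\Phi].
\]

We apply this to $\Phi=\overline{f(Y)}\,w$. Define the random polynomials
\[
h_*(z)=f(Y+Tz),\qquad h_j(z)=\sum_{|\alpha|\le d}t_j^{|\alpha|}\,\partial^\alpha W_j(Z_j)\,\frac{z^\alpha}{\alpha!}.
\]
We have $D^\alpha\overline{f(Y)}=T^{|\alpha|}\overline{\partial^\alpha f(Y)}$. As $W_j$ is real, we also have $D^\alpha[W_j(Z_j)]=t_j^{|\alpha|}\overline{\partial^\alpha W_j(Z_j)}$. By the Leibniz rule, for $|\alpha|=d$ the number $D^\alpha\Phi/\alpha!$ is the complex conjugate of the coefficient of $z^\alpha$ in $h_*\prod_jh_j^{m_j}$. Consequently,
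\begin{equation}\label{eq:ibp}
\mathcal I\cdot\E w=\E\Big\langle f,\ h_*\prod_{j<J}h_j^{m_j}\Big\rangle .
\end{equation}

\medskip\noindent\textbf{Step 4: Completing the proof}

The product in \eqref{eq:ibp} has $Q$ factors, and $\langle f,H\rangle=\theta^{-d}\langle f,H(\theta\,\cdot)\rangle$ by homogeneity. Lemma \ref{lem:round}(b) with $\lambda=\theta t_j$ and \eqref{eq:budget} give
\[
\prod_{j<J}\|h_j(\theta\,\cdot)\|_2^{m_j}\le e^{Cd}w .
\]
Since $\theta T\le1$, we also have $\|h_*(\theta\,\cdot)\|_2^2\le P_1|f|^2(Y)$. The definition of $M_Q$, the Cauchy-Schwarz inequality and \eqref{eq:FK} now yield
\[
\mathcal I\le\theta^{-d}e^{Cd}M_Q(f)\Big(\int P_2|f|^2\,d\nu_J\Big)^{1/2}.
\]
The identity $P_t|f|^2=\sum_\alpha t^{|\alpha|}|\partial^\alpha f|^2/\alpha!$ shows that $P_2|f|^2\le2^dP_1|f|^2$. So the last integral is at most $2^d\mathcal I$. As $0<\mathcal I<\infty$, it follows that
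\[
\mathcal I^{1/2}\le(CL)^{d/2}M_Q(f).
\]
By \eqref{eq:Q} and Lemma \ref{lem:basic}(c), $M_Q(f)\le C^dM_q(f)$. Inserting these bounds into \eqref{eq:toL2} finishes the proof. \qed

\subsection{Proof of the lower bound}

\subsubsection{Required tools}

\begin{proof}[Proof of Theorem \ref{thm:holder}]
Fix $\varepsilon,\eta>0$ and let $\omega(x)=(1+|x|^2)^b$, with $b\ge1$ to be chosen. For $t\in[0,1]$ and $x,y\in\C^n$ define
\begin{gather*}
\Phi(t,x,y)=\int f(x+z)\overline{h(y+z)}\,d\gamma_t(z),\\
U(t,x)=\tfrac1p\log P_t(|f|^p+\varepsilon\omega)(x),\qquad V(t,y)=\tfrac1r\log P_t(|h|^r+\varepsilon\omega)(y),
\end{gather*}
where $\gamma_0$ is the point mass at $0$. We claim that
\[
G:=|\Phi|\,e^{-U-V-\eta t}\le1 .
\]
Evaluating at $t=1$, $x=y=0$ and letting $\varepsilon,\eta\to0$ then proves the theorem.

The function $G$ is continuous, and $G\le1$ at $t=0$. Since $\omega$ is convex, $P_t\omega\ge\omega$. As $\Phi$ is a polynomial in $t,x,\bar y$, we can choose $b$ so large that $G\to0$ as $|x|+|y|\to\infty$, uniformly in $t$. If the claim fails, $G$ therefore attains its maximum at a point with $t>0$ and $\Phi\ne0$.

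Near that point, let $\varphi$ be a branch of $\log\Phi$, and let $\Gamma=\re\varphi-U-V$. Consider
\[
\mathcal L=\sum_i(\partial_{x_i}+\partial_{y_i})(\bar\partial_{x_i}+\bar\partial_{y_i}).
\]
This is a real operator, namely one quarter of the Laplacian along the diagonal directions $(z,z)$. At the maximum we have $\partial_t\Gamma\ge\eta$ and $\mathcal L\Gamma\le0$, so
\begin{equation}\label{eq:max}
(\partial_t-\mathcal L)\Gamma\ge\eta .
\end{equation}

Each of $\Phi$, $e^{pU}$ and $e^{rV}$ is annihilated by $\partial_t-\mathcal L$. Moreover, $\varphi$ is holomorphic in $x$ and antiholomorphic in $y$. Taking logarithms gives
\[
(\partial_t-\mathcal L)\varphi=\sum_i\partial_{x_i}\varphi\;\bar\partial_{y_i}\varphi,\qquad
(\partial_t-\mathcal L)U=p|\partial_xU|^2,\qquad
(\partial_t-\mathcal L)V=r|\bar\partial_yV|^2 .
\]
At the maximum, the spatial gradient of $\Gamma$ vanishes. This means that $\partial_x\varphi=2\partial_xU$ and $\bar\partial_y\varphi=2\bar\partial_yV$. Hence, at that point,
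\[
(\partial_t-\mathcal L)\Gamma\le4|\partial_xU|\,|\bar\partial_yV|-p|\partial_xU|^2-r|\bar\partial_yV|^2\le0,
\]
because $pr\ge4$. This contradicts \eqref{eq:max}.
\end{proof}

\subsubsection{Proof of Theorem \ref{thm:complex}, lower bound}

Apply Theorem \ref{thm:holder} with $p=2q$ and $r=2/q$, followed by the ordinary H\"older inequality:
\[
|\langle f,h_1\cdots h_q\rangle|\le\|f\|_{2q}\,\|h_1\cdots h_q\|_{2/q}\le\|f\|_{2q}\prod_{j=1}^q\|h_j\|_2 .
\]
Taking the supremum gives $M_q(f)\le\|f\|_{2q}$. \qed

\subsection{Real polynomials and random tensors}\label{sec:tensor}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $2q\le p\le4q$, Lemma \ref{lem:basic}(b) gives $\|f\|_{2q}\le\|f\|_p\le3^d\|f\|_{2q}$. Combine this with Lemma \ref{lem:real} and Theorem \ref{thm:complex}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tails}]
Markov's inequality gives $\mathbb P(|F(g)|\ge e^d\|F(g)\|_{L_p})\le e^{-pd}$. By Lemmas \ref{lem:basic}(b) and \ref{lem:real}, $\|F(g)\|_{L_{2p}}\le C^d\|F(g)\|_{L_p}$. The Paley-Zygmund inequality for $|F(g)|^p$ therefore gives $\mathbb P(|F(g)|\ge\frac12\|F(g)\|_{L_p})\ge e^{-Cpd}$. Now apply Theorem \ref{thm:main}.
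\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tensor}]
As in \cite{BKW}, we expand into centered terms and compare with Gaussian factors one at a time. Let $Y_j=X^{(j)}(X^{(j)})^T-Id_{n_j}$. Since $XX^T=\bigotimes_j(Y_j+Id_{n_j})$,
\[
\Delta(X):=X^TAX-\E X^TAX=\sum_{\emptyset\ne I\subset[d]}\Delta_I(X).
\]
Here $\Delta_I(X)$ is the trace of $A$ times the Kronecker product that has $Y_j$ in the positions $j\in I$ and identities elsewhere.

\medskip\noindent\textbf{Step 1: The Gaussian case}

Let $G$ be the tensor with standard Gaussian factors. The symbol of $g_ag_b-\delta_{ab}$ is $z_az_b$, and symbols multiply over disjoint groups of variables. Hence $\Delta(G)$ has symbol $f_A$ and degree at most $2d$. Theorem \ref{thm:main} gives both claimed bounds for $\Delta(G)$, since $\ell(2d,p)\le2\ell(d,p)$.

\medskip\noindent\textbf{Step 2: Comparison}

Let $B$ be symmetric, and put $g_\pm=(g\pm g')/\sqrt2$. The identity $2g^TBg'=g_+^TBg_+-g_-^TBg_-$ and Theorem \ref{thm:latala} for order two give
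\[
\|g^TBg-\tr B\|_{L_p}\ge\|g^TBg'\|_{L_p}\ge c\big(\sqrt p\|B\|_F+p\|B\|_{2\to2}\big).
\]
With Theorem \ref{thm:HW}, this implies
\[
\|\tr(BY_j)\|_{L_p}\le CK^2\|g^TBg-\tr B\|_{L_p}.
\]
Both sides depend only on the symmetric part of $B$, so this holds for every $B$. Applying it conditionally for each $j\in I$ yields
\[
\|\Delta_I(X)\|_{L_p}\le(CK^2)^{|I|}\|\Delta_I(G)\|_{L_p}.
\]

Let $\E_j$ denote expectation over the $j$-th factor. Then $\Delta_I(G)=\prod_{j\in I}(1-\E_j)\prod_{j\notin I}\E_j\,\Delta(G)$, so $\|\Delta_I(G)\|_{L_p}\le2^{|I|}\|\Delta(G)\|_{L_p}$. Summing over $I$, we obtain
\[
\|\Delta(X)\|_{L_p}\le(1+2CK^2)^d\|\Delta(G)\|_{L_p},
\]
and Step 1 completes the proof.
\end{proof}

\subsection{Partition norms do not determine the moments}

\begin{proof}[Proof of Proposition \ref{prop:barrier}]
Let $N$ be large. Index every axis by the pairs $(I,i)$ with $\emptyset\ne I\subset[d]$ and $i\in[N]$. Define
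\[
\mathbf T_I=N^{-1/2}\sum_{i=1}^N\bigotimes_{j\in I}e_{(I,i)},\qquad\mathbf T_\cP=\bigotimes_{I\in\cP}\mathbf T_I .
\]
The arrays $\mathbf T_\cP$ are orthonormal. If $\cP$ refines $\cQ$, then $\|\mathbf T_\cP\|_\cQ=1$. Otherwise some block of $\cQ$ cuts a block of $\cP$. Viewing $\mathbf T_\cP$ as a matrix along this cut shows that $\|\mathbf T_\cP\|_\cQ\le N^{-1/2}$.

Let $\Pi$ be the set of partitions of $[d]$ into $k$ blocks of size $s$, and let $n(\cQ)$ count the members of $\Pi$ that refine $\cQ$. Put
\[
\mathbf A=\sum_{\cP\in\Pi}\mathbf T_\cP,\qquad b_\cQ=\sqrt{n(\cQ)}+|\Pi|N^{-1/2},\qquad\mathbf B=\bigoplus_\cQ b_\cQ\mathbf T_\cQ,\qquad\mathbf A'=\mathbf A\oplus\mathbf B .
\]
In a direct sum, the summands occupy disjoint coordinates on every axis, so the corresponding chaoses are independent. We have $\|\mathbf A\|_\cQ\le b_\cQ\le\|\mathbf B\|_\cQ$ for all $\cQ$. This proves the claim on the partition norms.

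\medskip\noindent\textbf{Step 1: Upper bound for $S_{\mathbf B}$}

To build a member of $\Pi$ inside the blocks of $\cQ$, repeatedly choose the $s-1$ partners of the smallest unused element. The last choice in each block of $\cQ$ is forced. Hence $n(\cQ)\le p^{k-|\cQ|}$. Each member of $\Pi$ refines at most $k^k$ partitions, so
\[
\sum_\cQ n(\cQ)\le|\Pi|k^k\le p^kk^k .
\]

As $N\to\infty$, the chaos of each $\mathbf T_I$ converges with all its moments to a standard Gaussian variable, whose $L_p$ norm is at most $\sqrt p$. Therefore
\[
\limsup_{N\to\infty}\|b_\cQ S_{\mathbf T_\cQ}\|_{L_p}\le\sqrt{n(\cQ)}\,p^{|\cQ|/2}\le p^{k/2}.
\]
There are at most $d^d\le e^p$ partitions $\cQ$. For large $N$, inequality \eqref{eq:rosenthal} thus gives
\begin{equation}\label{eq:B}
\|S_{\mathbf B}\|_{L_p}\le Cp\,k^{k/2}p^{k/2}.
\end{equation}

\medskip\noindent\textbf{Step 2: Lower bound for $S_{\mathbf A'}$}

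By independence, $\|S_{\mathbf A'}\|_{L_p}\ge\|S_{\mathbf A}\|_{L_p}$. Let $f$ and $f_I$ be the multilinear polynomials with coefficient arrays $\mathbf A$ and $\mathbf T_I$. Let $q=\lfloor p/2\rfloor\ge2k$, and put
\[
h=1+\varepsilon\sum_{|I|=s}f_I,\qquad\varepsilon^2=\frac kq\binom ds^{-1}.
\]
Then $\|h\|_2^q\le e^{k/2}$ and $\langle f,h^q\rangle=q(q-1)\cdots(q-k+1)\,\varepsilon^k|\Pi|$. Using $|\Pi|=d!/(s!^kk!)$ and $\binom ds\le d^s/s!$, we find
\[
M_q(f)\ge c^d(qk)^{k/2}\binom ds^{-k/2}|\Pi|\ge c^dp^{k/2}k^{-k/2}\,\frac{d^{d/2}}{s!^{k/2}}\ge c^dp^{k/2}k^{(d-k)/2}.
\]
The lower bound of Theorem \ref{thm:main} and \eqref{eq:B} give the result.
\end{proof}

\section{Discussion}

For fixed order, Theorem \ref{thm:main} and Theorem \ref{thm:latala} describe the same quantity up to constants. For growing order, the two descriptions separate. Many partitions can be excited by the same test arrays and then add up coherently. The partition norms cannot tell whether this happens, while $M_q$ measures it. The identity $\|\langle g,BG\rangle\|_{L_p}=\|g_1\|_{L_p}\big\|\|BG\|_2\big\|_{L_p}$, for a Gaussian tensor $G$ independent of $g$, shows that Remark \ref{rem:array} also describes the moments of the embedded norms studied in \cite{Ver,BKW}.

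The result falls short of a purely exponential gap by the factor $\ell(d,p)^{d/2}$. This factor arises because about $\ell(d,p)$ rounds of reweighting have to share a bounded total amount of smoothing. Whether $\|f\|_{2q}\le C^dM_q(f)$ always holds remains open.

\end{document}
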